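\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\gcc}{{\sc GlobalCoopCut}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Zs}{\mathcal{Z}}

\begin{document}
\title{Global Graph Cuts with Interacting Edge Costs --\\ A Logarithmic Approximation and a Threshold at Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the global minimum cut of an undirected graph when the cost of a cut is a monotone submodular function of its edges. The $(s,t)$ version needs an approximation factor of order $\sqrt{n/\log n}$, and the known guarantees for the global version on general graphs were inherited from it. We give a deterministic polynomial-time $(3\ln n+3)$-approximation that makes $O(n^2)$ value queries. We also determine the approximation threshold in subexponential time. For all fixed $\epsilon,\gamma>0$, a factor $2+\epsilon$ is achievable in time $\exp(n^\gamma)$, whereas a factor $2-\epsilon$ requires $\exp(\Omega(\epsilon\sqrt n))$ queries. The logarithmic guarantee extends to fractionally subadditive costs, for which we prove a polylogarithmic lower bound.
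\end{abstract}

\section{Introduction}

Edge connectivity measures how cheaply a network can be split. In many applications the edges do not contribute to this cost independently: several links may fail for one reason, or carry the same information. Jegelka and Bilmes \citep{jb} model such interactions by a submodular cost on the edges, and call the resulting problem a \emph{cooperative cut}. They show that separating two given terminals then becomes polynomially hard to approximate. This paper shows that the difficulty largely disappears when no terminals are prescribed.

\subsection{Global Minimum Cooperative Cut}

A function $f:2^E\to\mathbb R_+$ is \emph{submodular} if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B$, and \emph{monotone} if $f(A)\le f(B)$ whenever $A\subseteq B$. For a node set $S$, let $\delta(S)$ be the set of edges with exactly one end in $S$.

\begin{prob}[\gcc]
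Given an undirected multigraph $G=(V,E)$ and a value oracle for a monotone submodular $f$ with $f(\emptyset)=0$, find $\emptyset\ne S\subsetneq V$ that minimizes $f(\delta(S))$.
\end{prob}

The node function $S\mapsto f(\delta(S))$ need not be submodular, so algorithms for symmetric submodular minimization carry no guarantee here.

\subsection{Relation to the literature}

For the $(s,t)$ problem on $n$ nodes and $m$ edges, Jegelka and Bilmes \citep{jb} prove factors $O(\sqrt m\log m)$ and $n/2$, and a lower bound of order $\sqrt{n/\log n}$. Their experiments concern \gcc, which they reduce to $n-1$ terminal problems. They also report that Queyranne's contraction algorithm \citep{q} does well on their benchmarks although it can be arbitrarily bad, and they ask what lies behind this.

Fomin et al.\ \citep{fomin} call the problem \emph{monotone submodular connectivity} and give an approximation scheme for planar graphs. For costs that count edge labels, Ghaffari, Karger and Panigrahi \citep{gkp} give a randomized approximation scheme, and Chandrasekaran et al.\ \citep{ccwz} a deterministic $O(\log n)$-approximation. For general graphs and general submodular costs, we know of no earlier subpolynomial factor and no earlier result that excludes an approximation scheme.

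We borrow several techniques. Contracting one pair at a time follows \citep{ni,q}, and branching on a piece of the optimum follows \citep{fomin}. The entropy identity of Section~\ref{sec:walks} is classical in the theory of harmonic functions \citep{kv,bdky}. Section~\ref{sec:tests} adapts subspace enumeration and the link between large eigenvalues and small non-expanding sets \citep{kolla,abs,steurer}, and uses importance sampling as in \citep{cd}. The lower bounds hide a cheap set in the manner of \citep{sf,ghim,jb}.

\subsection{Summary of main contributions}

\begin{itemize}
\item \gcc{} has a deterministic polynomial-time $(3\ln n+3)$-approximation (Theorem~\ref{thm:log}). The algorithm is a contraction scheme whose pairs are chosen by short random walks.
\item For every fixed $0<\gamma<1/2$, the approximation threshold in time $\exp(n^\gamma)$ is exactly $2$ (Theorems~\ref{thm:two} and~\ref{thm:subexp}). In particular, the approximation schemes for planar graphs and label costs do not extend to the general problem.
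\item Theorem~\ref{thm:log} holds for fractionally subadditive costs as well. For these, the best factor with polynomially many queries is $(\log n)^{\Theta(1)}$ (Theorem~\ref{thm:xos}).
\end{itemize}
We do not close the gap between $2$ and $O(\log n)$ for submodular costs in polynomial time.

Section~\ref{sec:cases} lists special cases and Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:walks} relates random walks to cuts. The algorithms are in Section~\ref{sec:algo}, and Section~\ref{sec:tests} proves the main ingredient of the second one.

\subsection{Notation and technical preliminaries}

We write $\OPT=f(C^*)$ for the cost of a fixed optimal cut $C^*=\delta(S^*)$, and $E(a,b)$ for the edges between disjoint node sets $a,b$. The polymatroid
\[
\Ps(f)=\{y\in\mathbb R_+^E : y(A)\le f(A)\text{ for all }A\subseteq E\}
\]
is convex and down-closed. Ordering a set $A$ and giving each edge its marginal cost yields a \emph{greedy vector} $y\in\Ps(f)$, supported on $A$, with $y(A)=f(A)$ \citep{edmonds}.

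A function is \emph{fractionally subadditive} (XOS) if it is a maximum of nonnegative additive functions, called clauses. A \emph{clause query} at $A$ returns a clause that attains $f(A)$.

For distributions $\mu,\nu$, let $H(\mu)$ be the entropy and $D(\mu\|\nu)$ the relative entropy, both in nats. Their \emph{overlap} is $\ov(\mu,\nu)=\sum_y\min\{\mu(y),\nu(y)\}$. Pinsker's inequality reads $D(\mu\|\nu)\ge2(1-\ov(\mu,\nu))^2$.

Running times count oracle calls and operations on reals. For Theorem~\ref{thm:subexp} we also count logarithms and the diagonalization of symmetric matrices as polynomial-time primitives.

\section{Motivation and special cases}\label{sec:cases}

\paragraph{Shared failures and entropy.} Label costs, matroid ranks and joint entropies of edge variables are monotone submodular. Hypergraph cuts with submodular costs on the hyperedges are covered too: replace each hyperedge by a clique, and charge an edge set for the hyperedges that it meets.

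\paragraph{Robust optimization.} The worst of several additive scenarios is an XOS cost, and so is any monotone norm of the cut's indicator vector. The min-max global cut is tractable for a fixed number of scenarios and strongly NP-hard otherwise \citep{az}; see \citep{ccz} for hypergraphs. Theorem~\ref{thm:log} gives a factor that does not depend on the number of scenarios.

\paragraph{Directed graphs.} Our results need undirected edges. Given a directed $(s,t)$ instance, add arcs $(v,s)$ and $(t,v)$ of prohibitive additive cost for all $v$. The cheap global cuts are then exactly the $(s,t)$-cuts, so the lower bound of \citep{jb} applies.

\section{Complexity and lower bounds}\label{sec:lower}

Both bounds concern randomized algorithms that succeed with probability at least $1/2$, and both rest on a standard argument.

\begin{lemma}\label{lem:hide}
Let $h$ be a cost function under which every cut costs at least $1$. Let $f$ be a random cost function that has a cut of cost at most $\beta$ with probability at least $1-p$. Suppose that each fixed query has the same answer for $f$ and $h$ with probability at least $1-p$. Then any approximation factor below $1/\beta$ requires $1/(2p)-2$ queries.
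\end{lemma}
\begin{proof}
Fix the coins of an algorithm that makes at most $N$ queries. Run it on $h$, and treat its output as one more query. With probability at least $1-(N+2)p$, all these queries have the same answers for $f$, and $f$ has a cut of cost at most $\beta$. In that event the algorithm fails on $f$.
\end{proof}

\begin{theorem}\label{thm:two}
For every fixed $0<\epsilon<1$, approximating \gcc{} within $2-\epsilon$ requires $\exp(\Omega(\epsilon\sqrt n))$ value queries, even on the complete graph.
\end{theorem}
\begin{proof}
Draw $x\in\{\pm1\}^V$ uniformly, and let $R$ consist of the edges whose ends have different signs. With $\ell=n-1$ and $b=(1+\epsilon/2)\ell/2$, define the monotone submodular functions
\[
h(Q)=\min\{|Q|,\ell\},\qquad f(Q)=\min\big\{|Q\setminus R|+\min\{|Q\cap R|,b\},\ \ell\big\}.
\]
Every cut has $h$-cost $\ell$. Except with probability $2^{1-n}$, the set $R$ is a cut, and its $f$-cost is at most $b$.

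Fix $Q$. Let $Q'=Q$ if $|Q|\le\ell$, and otherwise let $Q'$ be a fixed $\ell$-subset of $Q$. If $f(Q)\ne h(Q)$, then $f(Q')<h(Q')$ by monotonicity, and so $|Q'\cap R|>b$. The polynomial $\psi=\sum_{uv\in Q'}x_ux_v=|Q'|-2|Q'\cap R|$ then satisfies $|\psi|>\epsilon\ell/2$.

For $q\ge2$, hypercontractivity for polynomials of degree two \citep[Theorem~9.21]{od} gives $\|\psi\|_q\le(q-1)\|\psi\|_2\le q\sqrt\ell$. Take $q=\epsilon\sqrt\ell/(2e)$. Markov's inequality yields $\Pr[f(Q)\ne h(Q)]\le e^{-q}$. Since $\ell/b>2-\epsilon$, Lemma~\ref{lem:hide} applied to $h/\ell$ and $f/\ell$ finishes the proof.
\end{proof}

XOS costs are strictly harder. The next theorem is proved in Appendix~\ref{app:xos}.

\begin{theorem}\label{thm:xos}
Let $k\ge1$ and $L\ge q^2$ be integers, where $q=2^{10k}$. For XOS costs on $n=L^q$ nodes, any factor below $2^{k-2}$ requires $\Omega(\exp(L^{2/5}))$ value and clause queries.
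\end{theorem}

With $L=q^3$, polynomially many queries cannot achieve a factor of $o((\log n/\log\log n)^{1/10})$. With $k$ fixed, $\exp(n^{o(1)})$ queries cannot achieve any constant factor.

\section{Random walks and cuts}\label{sec:walks}

Let $P$ be a stochastic matrix with zero diagonal on at most $n$ states. It need not be reversible. Write $P_a^t$ for the law of the walk after $t$ steps from $a$. For $P(a,b)>0$, define
\[
D_t(a,b)=D(P_b^t\,\|\,P_a^{t+1}).
\]
This is small when the first step from $a$ has been nearly forgotten $t$ steps later. By the data processing inequality, it is nonincreasing in $t$.

\begin{lemma}\label{lem:entropy}
For a walk $X_0,X_1,\dots$ with any initial distribution,
\[
\sum_{s=0}^t\E\,D_{t-s}(X_s,X_{s+1})\le\ln n .
\]
\end{lemma}
\begin{proof}
Since $P_a^{r+1}=\sum_bP(a,b)P_b^r$, we have
\[
\sum_bP(a,b)D_r(a,b)=H(P_a^{r+1})-\sum_bP(a,b)H(P_b^r).
\]
Hence the sum telescopes to $\E H(P_{X_0}^{t+1})\le\ln n$.
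\end{proof}

We describe a bipartition of the states by a sign vector $x$. A step from $a$ to $b$ \emph{crosses} if $x_a\ne x_b$.

\begin{lemma}\label{lem:sep}
If $x_u\ne x_v$, then $\ov(P_v^t,P_u^{t+1})$ is at most the expected number of crossings in $t$ steps from $v$, plus the expected number in $t+1$ steps from $u$.
\end{lemma}
\begin{proof}
The overlap is at most $P_v^t\{y:x_y=x_u\}+P_u^{t+1}\{y:x_y=x_v\}$. A walk that ends on the other side has crossed at least once.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\alpha=3\ln n+3$. Among all triples $(u,v,t)$ with $P(u,v)>0$ and $0\le t<\lceil\alpha/2\rceil$, choose one that maximizes $\theta=\ov(P_v^t,P_u^{t+1})/(2t+1)$. Then for every $x$ with $x_u\ne x_v$, there is a state from which one step crosses with probability at least $1/\alpha$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sep}, some state has crossing probability at least $\theta$. It remains to show that $\theta\ge1/\alpha$. Suppose not. Pinsker's inequality then gives $D_t(a,b)\ge2(1-(2t+1)/\alpha)_+^2$ whenever $P(a,b)>0$ and $t<T=\lceil\alpha/2\rceil$. By Lemma~\ref{lem:entropy},
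\[
\ln n\ge\sum_{t<T}2\Big(1-\frac{2t+1}{\alpha}\Big)_+^2\ge\alpha\int_{1/\alpha}^1(1-y)^2\,dy=\frac\alpha3\Big(1-\frac1\alpha\Big)^3>\frac\alpha3-1=\ln n,
\]
which is a contradiction.
\end{proof}

The lemma is tight up to the constant. For the simple walk on a hypercube, every pair is separated by a coordinate, and each step crosses that coordinate with probability $1/\log_2n$.

\section{Approximation algorithms}\label{sec:algo}

Both algorithms maintain a partition of $V$, which starts with the singletons. They record the cut $\delta(a)$ of every part $a$ that arises, and merge two parts at a time until two remain. The output is the recorded cut of least $f$-cost. As long as $S^*$ is a union of parts, we set $x_a=1$ for $a\subseteq S^*$ and $x_a=-1$ otherwise. If no merge joins parts of opposite sign, then $C^*$ itself is recorded.

\subsection{A logarithmic factor in polynomial time}

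The parts are the states of a walk. When a part $a$ is created, order the other parts as $b_1,b_2,\dots$, let $F_i=E(a,b_1\cup\dots\cup b_i)$, and set
\begin{equation}\label{eq:row}
P(a,b_i)=\frac{f(F_i)-f(F_{i-1})}{f(\delta(a))}.
\end{equation}
If $f(\delta(a))=0$, we return this cut instead. By submodularity, every union $B$ of other parts satisfies
\begin{equation}\label{eq:valid}
P(a,B)\,f(\delta(a))\le f(E(a,B)).
\end{equation}
For an XOS cost, take a clause $y$ that attains $f(\delta(a))$ and set $P(a,b)=y(E(a,b))/f(\delta(a))$. Then \eqref{eq:valid} holds as well.

\begin{alg}\label{alg:log}
Compute the rows \eqref{eq:row} of all singletons. While more than two parts remain, choose $u,v$ as in Lemma~\ref{lem:pair} and merge them. Compute a new row for $u\cup v$. In every other row, add the entries for $u$ and $v$.
\end{alg}

\begin{theorem}\label{thm:log}
Algorithm~\ref{alg:log} returns a cut of cost at most $(3\ln n+3)\OPT$. It uses $O(n^2)$ value queries and $O(n^4\log n)$ arithmetic operations, besides forming the query sets. The same factor holds for XOS costs with $O(n)$ clause queries.
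\end{theorem}
\begin{proof}
Adding entries preserves \eqref{eq:valid}. Consider the first merge of two parts of opposite sign; if there is none, the output is optimal. By Lemma~\ref{lem:pair}, some current part $a$ has $P(a,B)\ge1/\alpha$, where $B$ is the side of $C^*$ opposite to $a$. Since $E(a,B)\subseteq C^*$,
\[
f(\delta(a))\le\alpha f(E(a,B))\le\alpha\,\OPT,
\]
and $\delta(a)$ has been recorded. Fewer than $2n$ rows are computed, each with fewer than $n$ queries. Each merge takes $O(\log n)$ matrix products and $O(n^2\log n)$ overlaps.
\end{proof}

\subsection{A factor $2+\epsilon$ in subexponential time}

The second algorithm branches before each merge. It tries to pay in advance for a vector of $\Ps(f)$ that has nearly half of its weight on $C^*$. Fix $0<\epsilon<1/2$.

\begin{defn}
A \emph{test} for $P$ is a nonnegative matrix $\tau$ with $\tau(a,b)\le c_aP(a,b)$ for some probability vector $c$. Its \emph{mass} is $|\tau|=\sum_{a,b}\tau(a,b)$. A sign vector $x$ \emph{passes} $\tau$ if $\sum_{a,b}\tau(a,b)x_ax_b\ge\epsilon|\tau|$.
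\end{defn}

If $x$ fails $\tau$, then more than a fraction $(1-\epsilon)/2$ of the mass of $\tau$ crosses.

\begin{proposition}\label{prop:tests}
Fix $0<\kappa<1/2$ and let $n$ be large. Given a stochastic matrix $P$ with zero diagonal on at most $n$ states, one can compute in time $\exp(n^{23\kappa})$ two states $u\ne v$ and a list of tests of mass at least $n^{-2\kappa}$, such that every $x$ that passes all the tests has $x_u=x_v$.
\end{proposition}

We prove this in Section~\ref{sec:tests}. To use it, we contract the polymatroid by a vector $w\in\Ps(f)$ \citep{fuji}:
\[
g(A)=\min_{B\supseteq A}\{f(B)-w(B)\}.
\]
The function $g$ is monotone and submodular with $g(\emptyset)=0$, and submodular minimization evaluates it in polynomial time. Directly from the definition,
\begin{equation}\label{eq:contract}
f(A)\le g(A)+w(E),\qquad\text{and}\qquad w+w'\in\Ps(f)\ \text{ for all }w'\in\Ps(g).
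\end{equation}

\begin{alg}\label{alg:sub}
A call takes a vector $w\in\Ps(f)$ and starts from the singletons. While more than two parts remain, it does the following.
\begin{enumerate}
\item Let $\rho=\min_ag(\delta(a))$ over the current parts. End the call if $\rho=0$.
\item For each part $a$, take a greedy vector $y_a\in\Ps(g)$ on $\delta(a)$, and set $P(a,b)=y_a(E(a,b))/g(\delta(a))$.
\item Apply Proposition~\ref{prop:tests}. For each test $\tau$, make a recursive call on $w+w_\tau$, where
\[
w_\tau(e)=\rho\sum_{(a,b):\,e\in E(a,b),\ P(a,b)>0}\frac{\tau(a,b)}{P(a,b)}\cdot\frac{y_a(e)}{g(\delta(a))}.
\]
\item Merge $u$ and $v$.
\end{enumerate}
The first call has $w=0$, and calls at depth $\lceil4n^{2\kappa}/\epsilon\rceil$ make no recursive calls. The output is the cheapest cut recorded in any call.
\end{alg}

\begin{theorem}\label{thm:subexp}
For all fixed $\epsilon,\gamma>0$, \gcc{} has a deterministic $(2+\epsilon)$-approximation that runs in time $\exp(n^\gamma)\,\mathrm{poly}(m)$.
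\end{theorem}
\begin{proof}
We have $w_\tau\le\sum_ac_ay_a$, so $w_\tau\in\Ps(g)$. By \eqref{eq:contract}, every call receives a vector of $\Ps(f)$. Moreover, $w_\tau(E)=\rho|\tau|$. While $S^*$ is a union of parts, $w_\tau(C^*)$ is $\rho$ times the crossing mass of $\tau$.

Say that a call is \emph{good} if $w(C^*)\ge\frac{1-\epsilon}2w(E)$. The first call is good. Since $w(C^*)\le\OPT$, every good call has
\begin{equation}\label{eq:paid}
w(E)\le\frac{2}{1-\epsilon}\OPT\le4\,\OPT.
\end{equation}
If a good call records a cut of $g$-cost at most $\epsilon\,\OPT$, then that cut has $f$-cost at most $(2+5\epsilon)\OPT$ by \eqref{eq:contract} and \eqref{eq:paid}. If it records $C^*$, we are also done.

Otherwise $\rho>\epsilon\,\OPT$ throughout the call, and some merge joins parts of opposite sign. At the first such merge, $x$ fails one of the tests $\tau$. The call on $w+w_\tau$ is then good, and $w_\tau(E)>\epsilon n^{-2\kappa}\OPT$. By \eqref{eq:paid}, this happens fewer than $4n^{2\kappa}/\epsilon$ times in succession. Hence some good call within the depth limit records a cut of cost at most $(2+5\epsilon)\OPT$.

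Each call has at most $n\exp(n^{23\kappa})$ children, so there are $\exp(O(n^{25\kappa}))$ calls. Take $\kappa=\min\{\gamma,1\}/26$, rescale $\epsilon$, and solve small instances by enumeration.
\end{proof}

\section{Constructing the tests}\label{sec:tests}

We now prove Proposition~\ref{prop:tests}. A walk takes few steps that it remembers for long. We show that the other steps almost never cross an $x$ that passes suitable tests. To do so, we recover the sign at the start of a walk from its endpoint and a few short labels, working backwards through the remembered steps.

Throughout, $\eta=\exp(-\sqrt{\ln n})$, and $n$ is large in terms of all fixed parameters. Thus $\eta=n^{-o(1)}$.

\subsection{Dense subgraphs with few large eigenvalues}

In a graph with edge weights and node weights $\wt$, we call a nonempty subgraph \emph{$d$-dense} if each of its nodes $v$ has weighted degree at least $d\,\wt(v)$ within it. The next lemma adapts the argument of \citep{abs,steurer}.

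\begin{lemma}\label{lem:piece}
Fix $0<\kappa<1/2$. Consider a graph of polynomial size with node weights at least $n^{-2}$, total node weight at most $4$, and total edge weight in $[\eta,1]$. In polynomial time one can find an $n^{-\kappa}$-dense induced subgraph whose random walk operator has at most $n^\kappa$ eigenvalues of absolute value at least $\eta$.
\end{lemma}
\begin{proof}
A nonempty subgraph $U$ of total degree at least $2d\,\wt(U)$ contains a $d$-dense one: repeatedly delete nodes of smaller relative degree, which cannot remove all of the edge weight. We may therefore start from an $(\eta/4)$-dense subgraph.

Let the current subgraph $U$ be $d$-dense with $d\ge n^{-\kappa}$. Denote its edge weights by $\sigma$, its walk operator by $M$, and its total degree by $\Delta\le2$. Every degree is at least $n^{-5/2}\ge\Delta n^{-3}$. Norms and inner products are weighted by the degrees, so $M$ is a self-adjoint contraction.

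Suppose that $U$ has too many large eigenvalues. Put $k=\lceil100/\kappa^2\rceil$ and $K^2=n^\kappa\eta^{2k}\ge1$. Then $\operatorname{tr}M^{2k}\ge K^2$, so some $v$ has $M^{2k}(v,v)\ge K^2\deg(v)/\Delta$. The nonnegative vectors $h_t=M^t\mathbf 1_v/\deg(v)$ satisfy
\[
\|h_t\|_1=1,\qquad n^3/\Delta\ge\|h_0\|_2^2\ge\dots\ge\|h_k\|_2^2\ge K^2/\Delta .
\]
Hence some $t<k$ has $\|h_{t+1}\|_2^2\ge n^{-3/k}\|h_t\|_2^2$. For $h=h_t+h_{t+1}$ and $\lambda=n^{-3/k}/2$, we get
\[
\langle h,Mh\rangle\ge2\|h_{t+1}\|_2^2\ge\lambda\|h\|_2^2 .
\]
Write each product $h(y)h(y')$ as its minimum times its maximum. The Cauchy--Schwarz inequality, over ordered pairs, then gives
\[
\sum_{y,y'}\sigma(y,y')\min\{h(y),h(y')\}^2\ge\lambda^2\|h\|_2^2/2 .
\]
Let $U_s=\{y:h(y)^2>s\}$, and let $I(s)\le\Delta$ be the total degree of the subgraph induced by $U_s$. The last sum equals $\int_0^\infty I(s)\,ds$, while $\int_0^\infty\deg(U_s)\,ds=\|h\|_2^2$. The range below $s_0=\lambda^2\|h\|_2^2/(4\Delta)$ contributes at most $\lambda^2\|h\|_2^2/4$ to the first integral. So some $s\ge s_0$ has $I(s)\ge\lambda^2\deg(U_s)/4>0$. By Markov's inequality,
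\[
\deg(U_s)\le2/\sqrt{s_0}\le4\Delta/(\lambda K)\le\Delta n^{-\kappa/4}.
\]
Thus $U_s$ contains a $(\lambda^2d/8)$-dense subgraph of total degree at most $\Delta n^{-\kappa/4}$, and we continue with it.

During the first $13/\kappa$ rounds, the density stays above $n^{-0.78\kappa-o(1)}\ge n^{-\kappa}$. The total degree then stays at least $2n^{-3}$, so the process stops within $12/\kappa$ rounds.
\end{proof}

\subsection{Going back by one step}

If the sign after a step can be read from some side information $z$, then the sign before the step can be read from $z$ and a short label.

\begin{lemma}\label{lem:step}
Fix $0<\kappa<1/2$. Let $|\Zs|\le n^2$, let $\pi$ be a probability vector, and let $\omega\ge0$ be a measure on triples $(a,b,z)$ with $\sum_{z\in\Zs}\omega(a,b,z)\le\pi(a)P(a,b)$. In time $\exp(O(n^\kappa\log n))$, one can compute labels $J(a,z)\in\{0,\dots,\lfloor n^\kappa\rfloor\}$ and tests of mass at least $\eta n^{-\kappa}$ with the following property. If $x$ passes the tests, then for every $\xi:\Zs\to\{\pm1\}$ there is a function $\xi'$ with
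\[
\omega\big[x_a\ne\xi'(z,J(a,z))\big]\le9\epsilon^{-2}\,\omega\big[x_b\ne\xi(z)\big]+3\eta .
\]
\end{lemma}
\begin{proof}
Form a bipartite graph between the states and $\Zs$, with edge weights $\omega(a,z)=\sum_b\omega(a,b,z)$ and node weights
\[
\wt(a)=\pi(a)+n^{-2},\qquad\wt(z)=\sum_a\omega(a,z)+n^{-2}.
\]
Repeatedly apply Lemma~\ref{lem:piece} and delete the edges of the subgraph found, until less than $\eta$ edge weight remains. Call these subgraphs \emph{pieces}. They are edge-disjoint and $n^{-\kappa}$-dense, so each $z$ lies in at most $n^\kappa$ of them. Let $J(a,z)$ be the index, among the pieces containing $z$, of the piece with the edge $(a,z)$. Leftover edges get label $0$.

Fix a piece with state set $\mathcal A$, total edge weight $\mu$ and walk operator $M$. From now on, degrees and $\omega$ are restricted to this piece. Let $e=\omega[x_b\ne\xi(z)]$.

\emph{Guessing the signs.} For each $a\in\mathcal A$, add the test whose only nonzero row is $\tau(a,b)=\sum_z\omega(a,b,z)/\wt(a)$. Its mass is at least $n^{-\kappa}$. Extend $\xi$ by zero on $\mathcal A$, so that $\|\xi\|_2=\sqrt\mu$. If $e_a$ is the contribution of $a$ to $e$, then passing this test implies
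\[
x_a\,(M\xi)(a)\ge\epsilon-2e_a/\deg(a).
\]
So $x_a(M\xi)(a)\ge\epsilon/2$, except on states of total degree at most $4e/\epsilon$.

The vector $M\xi$ is within $\eta\sqrt\mu$ of the span of the eigenvectors with eigenvalues of absolute value at least $\eta$. Enumerate an $\eta\sqrt\mu$-net of the ball of radius $\sqrt\mu$ in this span; a grid with $\exp(O(n^\kappa\log n))$ points suffices. Each net point gives a candidate $\hat x\in\{\pm1\}^{\mathcal A}$ by taking signs. One net point is within $2\eta\sqrt\mu$ of $M\xi$, and its candidate satisfies
\begin{equation}\label{eq:guess}
e':=\omega[\hat x_a\ne x_a]\le4e/\epsilon+16\eta^2\mu/\epsilon^2 .
\end{equation}

\emph{Balancing.} For each candidate $\hat x$, let $\mu_\pm(z)$ be the weight of the edges at $z$ from states with $\hat x_a=\pm1$. Put
\[
\beta(z)=\min\{\mu_+(z),\mu_-(z)\},\qquad\beta=\sum_z\beta(z),\qquad\phi(a,z)=\beta(z)/\mu_{\hat x_a}(z)\le1 .
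\]
If $\beta\ge\eta\mu$, add the test $\tau(a,b)=\sum_z\omega(a,b,z)\phi(a,z)/\wt(\mathcal A)$. It is valid with $c_a=\wt(a)/\wt(\mathcal A)$, and its mass is $2\beta/\wt(\mathcal A)\ge\eta n^{-\kappa}$.

The weights $\omega\phi$ are balanced between the two signs at each $z$, so $\sum\omega\phi\,\hat x_a\xi(z)=0$. For the candidate in \eqref{eq:guess}, it follows that $\sum\omega\phi\,x_ax_b\le2(e+e')$. If the test is present, passing it gives $2\epsilon\beta\le2(e+e')$. In either case,
\[
\beta\le\eta\mu+(e+e')/\epsilon .
\]
On this piece, let $\xi'$ return a sign $s$ that maximizes $\mu_s(z)$. Its error is at most $\beta+e'\le9\epsilon^{-2}e+2\eta\mu$. Summing over the pieces and adding the leftover weight proves the lemma.
\end{proof}

\subsection{Doubling the horizon}

Fix the parameter $\kappa$ of Proposition~\ref{prop:tests}. A step $(a,b)$ with $P(a,b)>0$ is \emph{$t$-easy} if $D_t(a,b)\le\kappa\ln n$, and \emph{$t$-hard} otherwise. Lemma~\ref{lem:entropy} and the monotonicity of $D_t$ imply, from any start,
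\begin{equation}\label{eq:few}
\E\,\#\{t\text{-hard steps among }t+1\text{ consecutive steps}\}\le1/\kappa .
\end{equation}
We say that a list of tests has \emph{error $\zeta$ at horizon $t$} if, for every $x$ that passes the list and every state $a$, one step from $a$ is both $t$-easy and crossing with probability at most $\zeta$.

\begin{lemma}\label{lem:double}
Let $t=2r+1\le n$. A list with error $\zeta$ at horizon $r$ can be extended to one with error $Ct(\zeta+\eta)$ at horizon $t$, where $C=C(\epsilon,\kappa)$. This takes time $\exp(O(n^{22\kappa}\log^2n))$, and the new tests have mass at least $n^{-2\kappa}$.
\end{lemma}
\begin{proof}
We add tests for each state $a$ separately. Draw $X_0$ from $P(a,\cdot)$ and continue the walk to $X_t$. Let $h$ be the number of $r$-hard steps between $X_0$ and $X_t$. Put $R=\lceil20/\kappa\rceil$, and let $\mathcal E$ be the event $h\le R$. By \eqref{eq:few}, $\E[h\mid X_0]\le2/\kappa$, and hence $\Pr[\mathcal E\mid X_0]\ge9/10$.

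For $i\le h$, let $(A_i,B_i)$ be the $i$th hard step. For $i>h$, let $A_i=X_t$. Dynamic programming computes the joint law of $X_0$, $X_t$, $h$ and these steps on $\mathcal E$ in time $n^{O(R)}$.

\emph{Side information.} On $\mathcal E$ we define $Z_{R+1}=(X_t,h)$, and then $Z_R,\dots,Z_1$ in turn. Given $Z_{i+1}$, apply Lemma~\ref{lem:step} with parameter $\kappa/(2R)$ to
\begin{align*}
\omega(a',b',z)&=t^{-1}\Pr[\mathcal E,\ h\ge i,\ A_i=a',\ B_i=b',\ Z_{i+1}=z],\\
\pi(a')&=t^{-1}\textstyle\sum_{s<t}\Pr[X_s=a'].
\end{align*}
A union bound over the time of the $i$th hard step verifies the hypothesis on $\omega$. Add the resulting tests. Let $Z_i$ be $Z_{i+1}$ with the label $J(A_i,Z_{i+1})$ appended, or with $0$ appended if $h<i$. Each $Z_i$ consists of $X_t$ and a label from a set of size at most $n^\kappa$. In particular, it takes at most $n^2$ values. None of this depends on $x$.

Let $x$ pass all the tests, and put $e_i=\min_\xi\Pr[\mathcal E,\ x_{A_i}\ne\xi(Z_i)]$. Then $e_{R+1}=0$. With probability at least $1-t\zeta$, no easy step of the walk crosses. In that case $x_{X_0}=x_{A_1}$, and $x_{B_i}=x_{A_{i+1}}$ for all $i\le h$. The value $Z_i$ tells whether $h<i$, and if so it determines $A_i$. Lemma~\ref{lem:step} therefore gives
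\[
e_i\le9\epsilon^{-2}(e_{i+1}+t\zeta)+3t\eta .
\]
Since $R$ is a constant, there is a function $\xi$ with
\begin{equation}\label{eq:decode}
e:=\Pr[\mathcal E,\ x_{X_0}\ne\xi(Z_1)]=O(t(\zeta+\eta)).
\end{equation}

\emph{Decoding.} Write $Z_1=(X_t,\ell)$ with $\ell\in\mathcal L$ and $|\mathcal L|\le n^\kappa$. Define the distribution $\nu(y,\ell)=P_a^{t+1}(y)/|\mathcal L|$, and let $\Gamma=\exp(10(\kappa\ln n+1))$.

Consider a $t$-easy step $(a,b)$. Under $P_b^t$, the positive part of $\ln(P_b^t/P_a^{t+1})$ has mean at most $D_t(a,b)+1$, because the negative part has mean at most $1$. So the ratio exceeds $\Gamma$ with probability at most $1/10$. Let
\[
p_b(z)=\Pr\big[\mathcal E,\ Z_1=z,\ P_b^t(X_t)\le\Gamma P_a^{t+1}(X_t)\ \big|\ X_0=b\big].
\]
This measure has total mass at least $4/5$, and $p_b\le\Gamma n^\kappa\nu$.

Call $b$ \emph{bad} if $\Pr[\mathcal E,\ \xi(Z_1)\ne x_b\mid X_0=b]>1/5$. By \eqref{eq:decode}, the bad states have total probability at most $5e$ under $P(a,\cdot)$. If $(a,b)$ is $t$-easy and $b$ is not bad, then $x_b\sum_zp_b(z)\xi(z)\ge2/5$.

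Draw $z_1,\dots,z_k$ independently from $\nu$, with $k=\lceil13\Gamma^2n^{2\kappa}\ln n\rceil=O(n^{22\kappa}\log n)$. By Hoeffding's inequality and a union bound, with positive probability the sum $\sum_i\xi(z_i)p_b(z_i)/\nu(z_i)$ has sign $x_b$ for all such $b$.

We enumerate all sequences $z_1,\dots,z_k$ in the support of $\nu$ and all signs $s_1,\dots,s_k$. Each choice defines a set
\[
W=\Big\{b:\ (a,b)\text{ is $t$-easy and }\sum_is_i\,p_b(z_i)/\nu(z_i)<0\Big\}.
\]
Whenever $P(a,W)\ge\eta$, we add the restriction of row $a$ to $W$ as a test.

Let $W^*$ be the set of those $b$ for which $(a,b)$ is $t$-easy and crosses. For a successful sample and $s_i=x_a\xi(z_i)$, the sets $W$ and $W^*$ differ only in bad states. If the test for this $W$ is present, passing it implies $P(a,W)\le2P(a,W\setminus W^*)\le10e$. Otherwise $P(a,W)<\eta$. Hence $P(a,W^*)\le15e+\eta=O(t(\zeta+\eta))$.
\end{proof}

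\begin{proof}[Proof of Proposition~\ref{prop:tests}]
A step is $0$-easy exactly when $P(a,b)\ge n^{-\kappa}$. The single entries of this size, each taken as a test, have error $0$ at horizon $0$.

Let $T+1$ be the least power of two that is at least $\ln^2n$, and let $t+1=(T+1)^2$. After $O(\log\log n)$ applications of Lemma~\ref{lem:double}, we have a list whose error at horizon $t$ is
\[
\zeta\le\exp\big(O((\log\log n)^2)\big)\,\eta=o(1/T).
\]
Let $q_j(a)$ be the expected number of $t$-hard steps among $j$ steps from $a$. Among the pairs with $P(u,v)>0$, choose one that minimizes
\[
\Phi(u,v)=D_T(u,v)+q_{T+1}(u)+q_T(v).
\]
To bound the minimum, take any walk and average $\Phi(X_s,X_{s+1})$ over $s\in\{0,\dots,t\}$. Lemma~\ref{lem:entropy}, applied to blocks of $T+1$ steps, bounds the mean of the first term by $\ln n/(T+1)$. By \eqref{eq:few}, the first $t+T+1$ steps contain at most $2/\kappa$ hard steps in expectation. Each of them is counted for at most $T+1$ values of $s$ in each of the other two terms. So these terms have total mean at most $4(T+1)/(\kappa(t+1))$, and $\Phi(u,v)=o(1)$.

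Pinsker's inequality now gives $\ov(P_v^T,P_u^{T+1})=1-o(1)$. If $x$ passed all the tests and had $x_u\ne x_v$, Lemma~\ref{lem:sep} would bound the same overlap by $q_{T+1}(u)+q_T(v)+(2T+1)\zeta=o(1)$. Therefore $x_u=x_v$.
\end{proof}

\section{Discussion}

Removing the terminals from the cooperative cut problem lowers its approximation factor from polynomial to at most logarithmic. The reason is a local one. Every contracted graph has two parts that can be merged without harm, unless a single part is already an $O(\log n)$-approximate solution. This gives a provable counterpart of the contraction heuristic tested in \citep{jb}.

In subexponential time, the only remaining obstacle is the one in Theorem~\ref{thm:two}: a random bipartition cuts half of every edge set. Reaching the factor $2$ uses submodularity, through \eqref{eq:contract}, and Theorem~\ref{thm:xos} shows that fractional subadditivity would not suffice. Algorithm~\ref{alg:log} is easy to implement, whereas the constants in Algorithm~\ref{alg:sub} make it a purely theoretical result.

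\subsection{Open problems}

The main question left open is whether a constant factor, perhaps $2+\epsilon$, is achievable in polynomial time. By Theorem~\ref{thm:subexp}, a negative answer cannot come from a query lower bound of the form $\exp(n^{\Omega(1)})$. For XOS costs, the correct exponent of $\log n$ lies between $1/10$ and $1$, and it would be interesting to determine it.

\appendix
\section{Proof of Theorem~\ref{thm:xos}}\label{app:xos}

\paragraph{A Boolean function.} We use the gate of Ambainis \citep{amb},
\[
\Psi(z_1,z_2,z_3,z_4)=\tfrac12(z_1z_2+z_2z_3+z_3z_4-z_1z_4),
\]
which maps $\{\pm1\}^4$ to $\{\pm1\}$. An input is \emph{pivotal} if flipping it flips the output. If $z_2\ne z_4$ then $z_1$ is pivotal and $z_3$ is not, and if $z_2=z_4$ the reverse holds. The product $z_1z_3$ selects one of $z_2,z_4$ in the same way. Let $F$ be the complete tree of these gates of height $5k$. It has $q$ leaves, and exactly $32^k$ of them are pivotal at every input.

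For $b\in[-1,1]^4$ we have $|\Psi(b)|\le\frac13\sum_i|b_i|$. Indeed, by multilinearity on each orthant it suffices to check $b\in\{0,\pm1\}^4$. There $|\Psi(b)|$ is $0$ with at most one nonzero entry, at most $1/2$ with two, and at most $1$ otherwise.

Now fix at most $81^k$ leaves arbitrarily and let the others be uniform. By induction, a subtree of height $j$ has mean at most $3^{4k-j}$ in absolute value. A leaf is pivotal exactly when its path to the root is pivotal at each gate. These events depend on disjoint sibling subtrees, so they are independent. Considering only the top $k$ gates, each leaf $i$ satisfies
\begin{equation}\label{eq:piv}
\Pr[i\text{ is pivotal}]\le\prod_{j=0}^{k-1}\frac{1+9^{-j}}2\le3\cdot2^{-k}.
\end{equation}

\paragraph{The graph and the hidden cut.} Let $V=[L]^q$. Two nodes are adjacent if they differ in exactly one coordinate, the \emph{direction} of the edge. Draw independent uniform functions $z_1,\dots,z_q:[L]\to\{\pm1\}$, and put $z(v)=(z_1(v_1),\dots,z_q(v_q))$. Let $R$ be the set of edges on whose ends $F\circ z$ differs. An edge at $v$ in direction $i$ lies in $R$ only if $i$ is pivotal at $z(v)$.

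Set $p=\exp(-L^{2/5})$ and $\beta=4\cdot2^{-k}$. The set $R$ is a cut unless some $z_i$ is constant, which has probability at most $q2^{1-L}\le p$.

\paragraph{The clauses.} For each $\emptyset\ne S\subsetneq V$ we construct a distribution $w_S$ on $\delta(S)$, independent of $z$, with $\Pr[w_S(R)>\beta]\le p$. Let $c=(81^k-1)/2$. A direction is \emph{active} at $v$ if some edge of $\delta(S)$ at $v$ has that direction.

If some node has at least $c$ active directions, let $w_S$ be uniform on $c$ of its cut edges with distinct directions. Then $w_S(R)\le32^k/c\le\beta$ always.

Otherwise, start from an edge $\{u,u'\}\in\delta(S)$, say in direction $i$, and repeat the following $q-2c$ times. Take the first unused direction $j$ that is inactive at both ends of the current edge. It exists because fewer than $2c$ directions are active at the two ends. Replace coordinate $j$ of both ends by the same uniform element of $[L]\setminus\{u_j\}$. Since $j$ was inactive, the new edge is again in $\delta(S)$. Let $w_S$ be the law of the final edge, and let $v$ be its end that descends from $u$.

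We have $w_S(R)\le Y:=\Pr_v[i\text{ is pivotal at }z(v)]$. Condition on $z(u)$. Every possible $v$ agrees with $u$ in exactly $2c\le81^k$ coordinates, so \eqref{eq:piv} gives $\E Y\le3\cdot2^{-k}$. Each of the remaining $q(L-1)$ bits $z_j(a)$ changes $Y$ by at most $\Pr[v_j=a]\le1/(L-1)$. By McDiarmid's inequality and $L\ge q^2$,
\[
\Pr[Y>\beta]\le\exp\big(-2\cdot4^{-k}(L-1)/q\big)\le p .
\]

\paragraph{The cost functions.} Let $h$ be the maximum of all clauses $w_S$, and let $f$ be the maximum of those with $w_S(R)\le\beta$. The clauses of singletons always qualify. Every cut has $h$-cost $1$, whereas $f(R)\le\beta$. Both oracles return the first maximizing clause in a fixed order. For any fixed query, the clause returned for $h$ belongs to $f$ with probability at least $1-p$, and then the two answers coincide. Lemma~\ref{lem:hide} completes the proof. \qed

\end{document}
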